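# Sharp bounds on eigenstate delocalization from counting resonances

Claude

*Autonomous unpublished manuscript*

## Abstract

Counting resonances is the standard way to estimate how far the eigenstates of a disordered Hamiltonian spread. Kutlin and Vanoni turned the count into a finite-size formula for the participation entropy $S$, at the price of an uncontrolled wave-function ansatz. We replace the ansatz by theorems. For every Hermitian matrix with independent on-site disorder of bounded density, at every size, we prove $S\le 2\,\mathrm{arsinh}(\pi R)$, where $R$ is the resonance number of the dressed hopping. Analogous bounds hold for all moments of order $q>1/2$. They are sharp, and the picket-fence model is extremal. The self-consistent count follows as a rigorous upper estimate of $S$ up to a universal constant. The typical dressed hopping gives a lower bound. For Rosenzweig–Porter ensembles with regular hopping, the count determines $S$ up to a constant in all three phases and across both transitions. We also show that no criterion based on the hopping distribution alone can do this for every system.

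## 1 Introduction

A disordered quantum system delocalizes when enough of its levels hybridize. Since Anderson's work [1], this has been tested by counting resonances, that is, pairs of levels whose coupling exceeds their detuning. The method locates transitions and, when resonances are rare, yields multifractal dimensions [2,3]. It says much less about a finite system with overlapping resonances, because the count is not itself an observable.

Kutlin and Vanoni [4] addressed this with a self-consistent resonance condition and a head-and-tail ansatz for the wave function. Their entropy agrees well with numerics for the Gaussian Rosenzweig–Porter (RP) model [5] and qualitatively for other ensembles, but it has no error estimate. The later use of Jacobi resonances as a proxy for the participation ratio [6] is also heuristic.

More precise results are tied to particular models. For a matrix perturbed by a Wigner matrix, there are the Breit–Wigner description [7], rigorous delocalization and Gaussianity results [8,9], and eigenvector bounds up to factors $N^\epsilon$ for an arbitrary unperturbed matrix [10]. The participation sums of the unitary RP model are known asymptotically inside the fractal phase [11]. A single level coupled to a background has been solved for equidistant [12] and for Poisson or Wigner–Dyson [13] backgrounds. We know of no earlier sharp inequality between resonances and participation that holds for arbitrary hopping.

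Our main result is such an inequality (Theorem 1). It needs no independence, symmetry or smallness of the hopping. From it we derive the self-consistent count as a rigorous bound (Theorem 2). We then show that the inequality is optimal (Theorem 3) and give conditions under which counting is accurate from both sides (Theorems 4 and 5).

Section 2 fixes the setting and Sec. 3 states the general results. Sections 4 and 5 apply them to the Gaussian and to other RP models. The proofs are in Sec. 6 and the appendices, and we conclude in Sec. 7.

## 2 Background and motivation

### 2.1 Site addition and dressed hopping

Let $H$ be a real or complex Hermitian $(N+1)\times(N+1)$ random matrix. Throughout we assume the following.

**(A)** The diagonal entries are independent of each other and of the off-diagonal entries, and have densities bounded by $\rho$.

For box disorder on $[-w,w]$ we take $\rho=1/2w$. Under (A), $H$ and its principal minors have simple spectrum almost surely, since each discriminant is a nonzero polynomial in the diagonal entries.

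Pick a site, with on-site energy $\varepsilon$ of density $f$. Diagonalize the rest of the system, obtaining levels $E_1<\dots<E_N$. Let $v_n$ be the dressed hopping from the site to level $n$. Define

$$F(z)=z-\sum_n\frac{|v_n|^2}{z-E_n},\qquad X(z)=F'(z)-1=\sum_n\frac{|v_n|^2}{(z-E_n)^2}.$$

The Green function of the site is $1/(F(z)-\varepsilon)$. Its poles $\lambda_k$ solve $F(\lambda_k)=\varepsilon$, and its residues are the nonzero occupations of the site by the eigenstates:

$$p_k=\frac1{1+X(\lambda_k)}.\tag{1}$$

The function $F$ maps each interval between its poles, including the two unbounded ones, increasingly onto $\mathbb R$. Substituting $\varepsilon=F(E)$ on each interval gives, for $\varphi\ge0$,

$$\int d\varepsilon\,f(\varepsilon)\sum_kp_k\,\varphi(\lambda_k)=\int dE\,g(E)\,\varphi(E),\qquad g(E)=f(F(E)).\tag{2}$$

In particular, $g$ is a probability density and $g\le\rho$. Equation (1) appears in Ref. [4], and Eq. (2) is the standard spectral averaging formula [14,15].

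An overline denotes the average over the ensemble and over a uniformly chosen site. We study

$$S=\overline{-\textstyle\sum_kp_k\ln p_k},\qquad I_q=\overline{\textstyle\sum_kp_k^q},\qquad T_q=\frac{I_q-1}{1-q},\qquad T_1=S.$$

Summing over eigenstates and over sites can be done in either order. Hence $S$ and $I_q$ are the participation entropy and the moments of the eigenstates, averaged over the spectrum. The **resonance number** is

$$R=\rho\,\overline{\textstyle\sum_n|v_n|}.\tag{3}$$

The mean number of levels with $|\varepsilon-E_n|<|v_n|/2$ is at most $R$. Equality holds for box disorder if all these windows lie inside the box.

### 2.2 The self-consistent criterion

In Ref. [4], level $n$ is resonant if $x_n=|v_n|^2/(E_n-\varepsilon)^2$ exceeds $C/\Omega$. Here $\Omega$ and $C$ are the volume and weight of the head of the wave function. Put

$$M(t)=\overline{\textstyle\sum_n\min\{1,\,2\rho|v_n|\sqrt t\,\}}.\tag{4}$$

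For box disorder, the closed equations of Ref. [4], which set $E_n=0$, read

$$\Omega=1+M(\Omega/C),\qquad C=1-(N+1-\Omega)\langle x\rangle_{\rm tail},$$

$$S_{\rm KV}=C\,[\mathsf H(\Omega/2)-\mathsf H(1/2)]-C\ln C+(N+1-\Omega)\langle-x\ln x\rangle_{\rm tail}.\tag{5}$$

Here $\mathsf H$ is the harmonic number, and the tail consists of the values $x<C/\Omega$. The only input is the distribution of $|v_n|$. We ask what this input really determines.

## 3 Resonance counting without an ansatz

### 3.1 The sharp upper bound

**Theorem 1.** Under (A), for every $N$ and every $q>1/2$,

$$T_q\le c_q\int_0^{\pi R}(1+r^2)^{\frac12-q}\,dr,\qquad c_q=\frac{2\,\Gamma(q-\frac12)}{\sqrt\pi\,\Gamma(q)}.\tag{6}$$

In particular,

$$\boxed{\;S\le2\,\mathrm{arsinh}(\pi R),\qquad I_2\ge1-\frac{\pi R}{\sqrt{1+\pi^2R^2}}\;}\tag{7}$$

The mean weight of an eigenstate outside its $m$ largest components is at most $\pi R/\sqrt m$. Inequality (6) also holds for a single site with fixed $E_n$ and $v_n$, when only $\varepsilon$ is averaged.

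To first order in $R$, the right side of (6) is the familiar contribution of isolated two-level resonances [2,3]. The theorem resums this expression into a bound that survives arbitrary overlap between resonances. It also shows that $(\pi R/\eta)^2$ sites, rounded up, carry all but a fraction $\eta$ of the mean weight. An energy-resolved version is given in Sec. 6.2.

### 3.2 The self-consistent count

For heavy-tailed hopping, $R$ can be dominated by a few very strong couplings. The saturation in (4) removes this effect.

**Theorem 2.** Under (A), if $t\ge1$ and $M(t)\le t$, then

$$S\le\ln t+2\,\mathrm{arsinh}(\pi/2)<\ln t+2.47.\tag{8}$$

This applies to the unique solution $\Omega_*\in[1,N+1]$ of

$$\Omega_*=1+M(\Omega_*).\tag{9}$$

For box disorder, every solution of (5) with $0<C\le1$ satisfies $S\le S_{\rm KV}+3.2$.

Thus the formula of Ref. [4] cannot underestimate the entropy by more than a universal constant, whatever the hopping.

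### 3.3 What the hopping distribution determines

**Theorem 3.** Consider one site with box disorder and fix $R>0$. Take any sequence of hopping lists with $\rho\sum_n|v_n|=R$ and $\max_n|v_n|\to0$.

(a) The levels $E_n$ can be placed so that (6) becomes an equality in the limit, for all $q>1/2$ simultaneously.

(b) By moving every level of that placement by a uniformly vanishing amount, one can make $T_q\to0$.

For equal hoppings, the placement in (a) is the picket fence of Bixon and Jortner [12]. The two placements have the same hoppings and the same macroscopic level density. So for a single site with weak individual couplings, these data imply the bounds $0\le S\le2\,\mathrm{arsinh}(\pi R)$ and nothing stronger.

### 3.4 A lower bound from the typical hopping

A lower bound needs more information. Let $N\ge2$, and let $\lambda_0<\dots<\lambda_N$ be the eigenvalues of $H$. Assume that $B=\mathbb E(\lambda_N-\lambda_0)$ is finite. Put $\delta=B/(N-1)$ and $\theta=(N-1)/(N+1)$. For $r>0$, define the typical dressed hopping $v_{(r)}$ by

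$$v_{(r)}^{-r}=\frac1B\;\overline{\sum_{k=1}^{N-1}(E_{k+1}-E_k)\,\frac{|v_k|^{-r}+|v_{k+1}|^{-r}}2}.\tag{10}$$

This samples the two levels adjacent to a uniformly chosen energy.

**Theorem 4.** Under (A),

$$S\ge\theta\left[\ln\frac{2v_{(r)}^2}{\delta^2}-\frac2r\ln\frac{\rho B}\theta\right].\tag{11}$$

Suppose that $\rho B\le b$, and that $v_{(r)}$ is at least $\kappa>0$ times the mean hopping $R/\rho N$. Then $|S-2\ln(1+R)|$ is bounded by a constant depending only on $b$, $\kappa$ and $r$.

Counting therefore gives the entropy up to a constant whenever the disorder is comparable to the bandwidth and the dressed hopping has a single scale.

## 4 Analytical study of the Gaussian Rosenzweig–Porter model

Take box disorder plus an independent real symmetric Gaussian matrix with entries of variance $\sigma^2=N^{-\gamma}$. The dressed hoppings are Gaussian with the same variance, so (7) gives

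$$S\le2\,\mathrm{arsinh}\!\left(\sqrt{\frac\pi2}\,\frac{N^{1-\gamma/2}}w\right)\qquad\text{for all }N,\gamma,w.\tag{12}$$

**Critical point.** At $\gamma=2$ and $w=1$, we obtain $S<2.10$ at every size.

**Localized side.** Here (12) gives $S\le2\pi R\approx6.28R$. In the limit $N\to\infty$ at fixed $R$, the formula (5) gives $S_{\rm KV}=(2+\pi^2/2)R+O(R^2)\approx6.93R$ for small $R$ (App. A). It thus exceeds a rigorous upper bound by 10%, and (12) is the more accurate of the two.

**Fractal phase.** Let $1<\gamma<2$ and $\delta_0=2w/N$. Then $\rho B\le1+o(1)$ by (18) below. Also $v_{(r)}\ge\sigma(\mathbb E|\xi|^{-r})^{-1/r}$ for $r<1$, where $\xi$ is a standard Gaussian. In (11), let $N\to\infty$ and then $r\to0$, using $\mathbb E\ln\xi^2=-\gamma_E-\ln2$, where $\gamma_E$ is Euler's constant. Together with (12), this yields

$$-\gamma_E-o(1)\le S-2\ln(\sigma/\delta_0)\le\ln8\pi+o(1).$$

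The Breit–Wigner value [4,7] of the middle expression is $\ln(8\pi^2)+\gamma_E-2$. It lies only $0.28$ below our model-independent upper bound.

## 5 Resonance counting in other Rosenzweig–Porter models

### 5.1 Regular hopping

**Theorem 5.** Let $H$ be box disorder plus an independent real symmetric matrix $V$, whose entries on and above the diagonal are independent and centred. Assume that $\mathbb EV_{ij}^2\le\sigma^2$ and $\mathbb EV_{ij}^4\le\kappa\sigma^4$, and that the off-diagonal entries have densities at most $\kappa/\sigma$. Put

$$\Omega_0=\min\{N+1,\,(1+N\sigma/w)^2\}.$$

Then, for all $N$, $\sigma$ and $w$,

$$\ln\Omega_0-C_\kappa\le S\le\ln\Omega_*+2.47\le\ln\Omega_0+2.47,$$

where $C_\kappa$ depends only on $\kappa$.

The proof is in App. B. Inside the fractal phase, Refs. [9,11] contain finer information about their ensembles. What Theorem 5 adds is a bounded error at every size and coupling, including both transition windows.

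### 5.2 Heavy-tailed, sparse and diluted hopping

Theorems 1 and 2 apply unchanged to the log-normal and Bernoulli RP models of Ref. [4], and to the Anderson model on any finite graph. We do not claim a matching lower bound for these models.

In general there is none, even if all sites are statistically equivalent. Take $N+1$ even and $w=1$, and call a uniformly random half of the sites active. Connect the active sites by Gaussian hopping of variance $1/N$ and leave the others isolated. Theorem 5, applied to the active block, gives $S=\frac12\ln N+O(1)$.

An active site has $(N-1)/2$ Gaussian dressed hoppings, so $M(t)\ge cN\min\{1,\sqrt{t/N}\}$ for some $c>0$. Any solution of (5) obeys $\Omega\ge M(\Omega)$, and hence $\Omega\ge c'N$. By (16) below, $S_{\rm KV}\ge\ln N-O(1)$. The criterion predicts dimension $1$, whereas the true value is $1/2$. Applying Theorem 1 to each site before averaging gives the correct $\frac12\ln N+O(1)$.

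## 6 Microscopic derivation of the bounds

### 6.1 An inequality for the resonance sum

For $s>0$ and complex $\zeta$, define

$$u_s(\zeta)=s-\mathrm{Re}\sqrt{s^2-\zeta},$$

where the root has nonnegative real part. On $[0,\infty)$, the function $u_s$ increases from $0$ to $s$, and it equals $s$ for $\zeta\ge s^2$. Since $|s+\sqrt{s^2-\zeta}|$ is at least $s$ and at least $|s-\sqrt{s^2-\zeta}|$, we have $|u_s(\zeta)|\le\min\{|\zeta|/s,\,|\zeta|^{1/2}\}$.

Let $P_z(E)=\mathrm{Im}\,z/(\pi|z-E|^2)$ be the Poisson kernel of the upper half-plane.

**Lemma.** For arbitrary real $E_n$, complex $v_n$, and $\mathrm{Im}\,z>0$,

$$\int P_z(E)\,u_s(X(E))\,dE\le u_s(X(z))+\pi\sum_n|v_n|P_z(E_n).\tag{13}$$

Consequently,

$$\int u_s(X(E))\,dE\le\pi\sum_n|v_n|.\tag{14}$$

The use of a special superharmonic function follows the approach of Davis and Baernstein to sharp conjugate-function inequalities [16,17]. Related estimates without sharp constants are familiar for derivatives of inner functions [18]. Here the special function is composed with $X(z)$ itself, which has double poles.

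*Proof.* The function $\zeta\mapsto\mathrm{Re}\sqrt\zeta$ is continuous. It is positive and harmonic off $(-\infty,0]$, and zero on that ray. It is therefore subharmonic on $\mathbb C$. Let $D(z)=\pi\sum_n|v_n|P_z(E_n)$, which is harmonic. Then

$$h(z)=\mathrm{Re}\sqrt{s^2-X(z)}-D(z)$$

is subharmonic in the upper half-plane.

We show that $h\le s$. Write $|v_n|/(z-E_n)=\alpha_n+i\beta_n$ with real vectors $\alpha,\beta$, and write $\sqrt{s^2-X(z)}=x+iy$. Then

$$x^2-y^2=s^2-\|\alpha\|^2+\|\beta\|^2,\qquad xy=-\alpha\cdot\beta.$$

If $x^2>s^2+\|\beta\|^2$, then $y^2>\|\alpha\|^2$. This would give $|xy|>\|\alpha\|\|\beta\|$, contradicting the Cauchy–Schwarz inequality. Hence

$$x\le s+\|\beta\|\le s+\sum_n|\beta_n|=s+D(z).$$

At every real $E$ other than the $E_n$, the function $h$ has the boundary value $s-u_s(X(E))$, which is bounded and continuous there. The extended maximum principle [19] states that a subharmonic function bounded above is nonpositive if its boundary limsup is nonpositive except at finitely many points, infinity included. Apply it to $h$ minus the Poisson integral of these boundary values. The result is (13).

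Now set $z=iy$, multiply (13) by $\pi y$, and let $y\to\infty$. We have $\pi yP_{iy}(E)\uparrow1$ and $u_s(X(iy))=O(y^{-2})$. Monotone convergence gives (14). ∎

### 6.2 Proof of Theorem 1

Write $\langle\varphi\rangle=\overline{\int g\varphi\,dE}$, which is a probability average, and set $A(s)=\langle u_s(X)\rangle$. From $0\le u_s\le s$, $g\le\rho$ and (14),

$$A(s)\le\min\{s,\pi R\}.\tag{15}$$

Define

$$m_q(s)=(2q-1)\,c_q\,s\,(1+s^2)^{-q-1/2},\qquad\text{so that}\quad\int_r^\infty m_q\,ds=c_q(1+r^2)^{\frac12-q}.$$

For $x\ge0$ we have $u_s(x)=\int_0^{\min(x,s^2)}dy/(2\sqrt{s^2-y})$. Exchange the integrals and substitute $t=\sqrt{s^2-y}$:

$$\int_0^\infty u_s(x)\,m_q(s)\,ds=\frac{(2q-1)c_q}2\int_0^xdy\int_0^\infty\frac{dt}{(1+y+t^2)^{q+1/2}}=\int_0^x\frac{dy}{(1+y)^q}.$$

The last expression equals $[(1+x)^{1-q}-1]/(1-q)$, or $\ln(1+x)$ when $q=1$. By (1) and (2), its average at $x=X$ is $T_q$. Therefore

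$$T_q=\int_0^\infty A(s)\,m_q(s)\,ds\le\int_0^\infty\min\{s,\pi R\}\,m_q(s)\,ds=\int_0^{\pi R}dr\int_r^\infty m_q\,ds.$$

This is (6). The values $c_1=2$ and $c_2=1$ give (7).

An occupation outside the $m$ largest of an eigenstate is at most $1/(m+1)$. By (1) it has $X\ge m$, so $u_{\sqrt m}(X)=\sqrt m$. The mean total weight of such occupations is thus at most $A(\sqrt m)/\sqrt m\le\pi R/\sqrt m$.

For a single site, omit the overlines. ∎

**Energy resolution.** Suppose that eigenstates are weighted by $P_z(\lambda_k)$, with the weights normalized by the smoothed density of states $\nu(z)=\langle P_z\rangle$. Using (13) in place of (14), the same proof gives (6) with $\pi R$ replaced by

$$\frac\rho{\nu(z)}\;\overline{\pi\textstyle\sum_n|v_n|P_z(E_n)+|X(z)|^{1/2}}.$$

### 6.3 Proof of Theorem 2

Call level $n$ strong if $2\rho|v_n|\sqrt t>1$, and weak otherwise. Split $X=X_{\rm s}+X_{\rm w}$ accordingly. Let $K$ be the mean number of strong levels, and let $R_{\rm w}$ be the weak part of (3). Then $M(t)=K+2R_{\rm w}\sqrt t\le t$. With $k=K/t\in[0,1]$, this reads $R_{\rm w}/\sqrt t\le(1-k)/2$.

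Since $t\ge1$,

$$1+X\le t\,(1+X_{\rm s}/t)(1+X_{\rm w}/t).$$

An eigenstate with $p_j>0$ has weight $p_j|v_n|^2/(\lambda_j-E_n)^2$ on level $n$. For each $n$, these weights sum over $j$ to at most one. Hence $\langle X_{\rm s}\rangle\le K$, and Jensen's inequality gives $\langle\ln(1+X_{\rm s}/t)\rangle\le\ln(1+k)$.

The argument of Sec. 6.2 uses only that $g$ is a probability density bounded by $\rho$. It therefore applies to $X_{\rm w}/t$, whose hoppings are $v_n/\sqrt t$. Altogether,

$$S\le\ln t+\ln(1+k)+2\,\mathrm{arsinh}\frac{\pi(1-k)}2.$$

The derivative in $k$ is at most $1-\pi/\sqrt{1+\pi^2/4}<0$. Setting $k=0$ gives (8).

The function $1+M(t)$ is continuous and concave, equals $1$ at $t=0$, and is at most $N+1$. So (9) has a unique solution.

For a solution of (5), take $t=\Omega/C\ge\Omega\ge M(t)$. Each tail value satisfies $-x\ln x\ge x\ln t$, and the tail has total weight $1-C$. Also $\mathsf H(y)\ge\ln y+\gamma_E$ and $\mathsf H(1/2)=2-2\ln2$. Therefore

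$$S_{\rm KV}\ge\ln(\Omega/C)-C\,(2-\gamma_E-\ln2)\ge\ln(\Omega/C)-0.73.\tag{16}$$

Combining (8) and (16) completes the proof. ∎

### 6.4 Proof of Theorem 3

(a) Discard zero hoppings and order the rest by increasing modulus. Tile $[-w,w]$ by consecutive intervals of lengths $\ell_n=|v_n|/R$, and put $E_n$ at their midpoints. A similar placement is used for a different extremal problem in Ref. [20].

Boole's identity [21] states that the set where $|F(E)-E|>\eta$ has measure $2\sum_n|v_n|^2/\eta$. Here $\sum_n|v_n|^2\le2wR\max_n|v_n|\to0$. So $g=\rho$ on $[-w,w]$ outside a set of vanishing measure.

Fix an integer $L$ and $0<\eta<1$. Call $n$ good if $L<n\le N-L$ and $\ell_{n+L}-\ell_{n-L}\le\eta\ell_n$. By telescoping, the other intervals have total length at most $2L\ell_N(1+1/\eta)$, which tends to zero. For good $n$ and $E=E_n+x\ell_n$ with $|x|\le1/2$,

$$X(E)\ge\left(\frac{1-\eta}{1+\eta}\right)^2R^2\sum_{|j|\le L}\frac1{(x-j)^2}.$$

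Pass to the limit along the sequence, and then let $\eta\to0$ and $L\to\infty$. With $a=\pi R$, monotonicity and boundedness of $u_s$ give

$$\liminf A(s)\ge\int_0^1u_s\!\left(\frac{a^2}{\sin^2\pi x}\right)dx=\min\{s,a\}.$$

To check the last equality, note that for $s\le a$ the integrand is $s$. For $s>a$, substitute $c=\cos\pi x$ and put $k^2=1-a^2/s^2$. The integral becomes

$$s-\frac s\pi\int_{-k}^k\frac{\sqrt{k^2-c^2}}{1-c^2}\,dc=s\sqrt{1-k^2}=a.$$

Fatou's lemma in $T_q=\int A\,m_q\,ds$, together with Theorem 1, proves (a).

(b) Cut $[-w,w]$ into $m$ equal cells, with $m\to\infty$ and $m\max_n|v_n|\to0$. Move every level to the centre of its cell. In $F$ and $X$, the levels of one cell act as a single level with hopping $(\sum_{\rm cell}|v_n|^2)^{1/2}$, and (1) and (2) still hold. By Cauchy–Schwarz, these merged hoppings sum to at most $(m\sum_n|v_n|^2)^{1/2}\to0$. Theorem 1 gives $T_q\to0$. ∎

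### 6.5 Proof of Theorem 4

We may assume $v_{(r)}>0$, so that all $v_n$ are nonzero almost surely. Put $d_k=\lambda_k-\lambda_{k-1}$. Interlacing gives $\lambda_{k-1}<E_k<\lambda_k<E_{k+1}<\lambda_{k+1}$ for $1\le k\le N-1$. By (1),

$$\frac1{p_k}\ge\frac{|v_k|^2}{d_k^2}+\frac{|v_{k+1}|^2}{d_{k+1}^2}\ge\frac{2|v_kv_{k+1}|}{d_kd_{k+1}}.\tag{17}$$

Let $Q$ be the probability law that draws $H$, then a uniform $k\in\{1,\dots,N-1\}$, and then a site $i$ with probability $|\psi_k(i)|^2$. Dropping the two extreme eigenstates gives $S\ge\theta\,\mathbb E_Q\ln(1/p_k)$.

The gaps $d_k$ do not depend on the site. By Jensen's inequality, $\mathbb E_Q\ln d_k$ and $\mathbb E_Q\ln d_{k+1}$ are each at most $\ln\delta$.

The hoppings do not depend on $\varepsilon$. By (2), the $\varepsilon$-average of $p_k$ is at most $\rho(E_{k+1}-E_k)$. Using $|v_kv_{k+1}|^{-r/2}\le(|v_k|^{-r}+|v_{k+1}|^{-r})/2$, we obtain

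$$\mathbb E_Q|v_kv_{k+1}|^{-r/2}\le\frac{\rho B}\theta\,v_{(r)}^{-r}.$$

Jensen's inequality gives $\mathbb E_Q\ln|v_kv_{k+1}|\ge2\ln v_{(r)}-(2/r)\ln(\rho B/\theta)$. Inserting these estimates in the logarithm of (17) proves (11).

Under the additional hypotheses, $v_{(r)}/\delta\ge\kappa R/2b$, so $S\ge2\theta\ln R-\mathrm{const}$. The norm of the hopping vector is at most $\lambda_N-\lambda_0$, so $R\le b\sqrt N$. Thus $(1-\theta)\ln R$ is bounded above. Since $S\ge0$, it follows that $S\ge2\ln(1+R)-\mathrm{const}$. The opposite inequality follows from (7). ∎

The results are collected below.

| Count | Hypotheses beyond (A) | Relation to the entropy |
|---|---|---|
| Mean, $R$ | None | $S\le2\,\mathrm{arsinh}(\pi R)$, sharp for a single site |
| Self-consistent, $\Omega_*$ | None | $S\le\ln\Omega_*+2.47$ |
| Typical, $v_{(r)}/\delta$ | Finite mean bandwidth | Lower bound (11) |
| Self-consistent, $\Omega_*$ | Regular RP hopping | $S=\ln\Omega_*+O(1)$, uniformly |

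## 7 Conclusion

The resonance number of the dressed hopping bounds the participation entropy, the support set and all moments with $q>1/2$. These bounds hold at every size and for arbitrary hopping. The entropy and moment bounds are attained by a picket fence. The self-consistent criterion of Ref. [4] is always an upper estimate up to a constant, and the count (9) is accurate up to a constant for regular RP ensembles. The criterion can nevertheless overestimate the fractal dimension. By Theorem 3, no choice of ansatz repairs this in general while the hopping distribution remains the only input.

Two questions remain open. The constant in our lower bound is presumably not optimal. Also, when typical and mean dressed hoppings differ by a power of $N$, as is expected for multifractal states, our two bounds give different dimensions. Closing that gap requires information on how the hopping is distributed in energy on small scales.

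## Appendix A: Dilute limit of the self-consistent formula

For Gaussian hopping, let $N\to\infty$ at fixed $R$, and put $\tau=C/\Omega$. The mean number of values $x_n>y$ tends to $2R/\sqrt y$. Equations (5) become

$$\Omega=1+2R/\sqrt\tau,\qquad C=1-2R\sqrt\tau.$$

Hence $\tau+4R\sqrt\tau=1$. The tail entropy is

$$-R\int_0^\tau y^{-1/2}\ln y\,dy=2R\sqrt\tau\,(2-\ln\tau).$$

To first order in $R$, the tail contributes $4R$ and $-C\ln C$ contributes $2R$. The harmonic numbers contribute $\mathsf H'(1/2)R=(\pi^2/2-4)R$. The total is $(2+\pi^2/2)R$.

## Appendix B: Proof of Theorem 5

Constants $C$ in this appendix depend only on $\kappa$. We may assume $N\ge5$, since $0\le S\le\ln(N+1)$.

**Upper bounds.** Conditionally on the minor, $\mathbb E|v_n|^2\le\sigma^2$, so $2R\le N\sigma/w$. Equation (9) gives $\Omega_*\le1+2R\sqrt{\Omega_*}$, and hence $\sqrt{\Omega_*}\le1+2R$. Also $\Omega_*\le N+1$. Thus $\Omega_*\le\Omega_0$, and Theorem 2 applies.

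**Two published estimates.** Latała's theorem [22] concerns matrices with independent centred entries. It bounds the expected operator norm by an absolute constant times

$$\max_i\Big(\sum_j\mathbb EV_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\mathbb EV_{ij}^2\Big)^{1/2}+\Big(\sum_{ij}\mathbb EV_{ij}^4\Big)^{1/4}.$$

Applied to the two triangular parts of $V$, it gives

$$B\le2w+C\sigma\sqrt N.\tag{18}$$

Rudelson and Vershynin [23] consider a real vector with independent coordinates of density at most $K$. They prove that its orthogonal projection onto any $d$-dimensional subspace has density at most $(c_0K)^d$, with $c_0$ absolute. The hopping vector is independent of the minor. Taking $d=1$ and $d=5$, we get, conditionally on the minor,

$$\mathbb E|v_n|^{-1/2}\le C\sigma^{-1/2},\qquad\mathbb E\Big(\sum_{n=j}^{j+4}|v_n|^2\Big)^{-2}\le C\sigma^{-4}.\tag{19}$$

**Lower bound for $\sigma\sqrt N\le w$.** Here $\rho B\le C$ by (18), and $v_{(1/2)}\ge\sigma/C$ by (19). Theorem 4 gives $S\ge2\theta\ln(N\sigma/w)-C$. Since $N\sigma/w\le\sqrt N$ and $S\ge0$, we conclude that $S\ge2\ln(1+N\sigma/w)-C\ge\ln\Omega_0-C$.

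**Lower bound for $\sigma\sqrt N>w$.** For $0\le k\le N$, put $j=\min\{\max\{k,1\},N-4\}$ and $L_k=\lambda_{j+4}-\lambda_{j-1}$. For every site, the levels $E_j,\dots,E_{j+4}$ lie with $\lambda_k$ in $[\lambda_{j-1},\lambda_{j+4}]$. Let $Y_{ik}=\sum_{n=j}^{j+4}|v_n|^2$ be computed at site $i$. Equation (1) gives $|\psi_k(i)|^2\le L_k^2/Y_{ik}$.

The entropy of $\psi_k$ is therefore at least

$$-\ln\sum_i|\psi_k(i)|^4\ge-4\ln L_k-\ln\sum_iY_{ik}^{-2}.$$

Each gap of $H$ is counted at most ten times in $\sum_kL_k$. Average over $k$ and the ensemble, and use Jensen's inequality with (19):

$$S\ge-4\ln\frac{10B}{N+1}-\ln\frac{C(N+1)}{\sigma^4}.$$

Since $B\le C\sigma\sqrt N$, the right side is at least $\ln(N+1)-C\ge\ln\Omega_0-C$. ∎
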